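\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title{Cyclic Coloring of 3-Connected Plane Graphs\\ with Maximum Face Size 15 and More}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Plummer and Toft from 1987 states that a $3$-connected plane graph whose largest face has size $\Delta^\star$ admits a vertex coloring with $\Delta^\star+2$ colors in which the vertices of each face have pairwise different colors. It is known to hold for $\Delta^\star\le 4$ and $\Delta^\star\ge 16$, where the cases $16$ and $17$ rely on a computer. We prove it for every $\Delta^\star\ge 15$, without a computer.
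\end{abstract}

\section{Introduction}

Many extensions of the Four Color Theorem impose constraints on the faces of a plane graph. One of the oldest is due to Ore and Plummer~\cite{OP}: a vertex coloring is \emph{cyclic} if no color occurs twice on a face. According to Borodin's Cyclic Coloring Conjecture~\cite{B}, $\lfloor 3\Delta^\star/2\rfloor$ colors suffice, where $\Delta^\star$ is the maximum face size. This is known for $\Delta^\star=3$ (the Four Color Theorem), for $\Delta^\star=4$~\cite{B}, for $\Delta^\star=6$~\cite{HK}, and asymptotically~\cite{AEH}. The area is surveyed in~\cite{CHJ}; see also~\cite{JS}. Far fewer colors should be needed for $3$-connected graphs.

\begin{conjecture}[Plummer and Toft~\cite{PT}]\label{conj}
If a plane graph is $3$-connected, then $\Delta^\star+2$ colors suffice to color it cyclically.
\end{conjecture}

The results above settle the cases $\Delta^\star\le4$. Hor\v n\'ak and Jendrol'~\cite{HJ} proved Conjecture~\ref{conj} for $\Delta^\star\ge24$, and Hor\v n\'ak and Zl\'amalov\'a~\cite{HZ} for $\Delta^\star\ge18$. Dvo\v r\'ak, Hebdige, Hl\'asek, Kr\'al' and Noel~\cite{DHHKN} added the values $16$ and $17$, using a computer both to check reducibility and to analyze the discharging. It is also known that $3$-connected plane graphs need at most $\Delta^\star+1$ colors when $\Delta^\star\ge60$~\cite{EHJ}, and at most $\Delta^\star+5$ colors in general~\cite{EH}. We prove the following.

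\begin{theorem}\label{main}
Let $D\ge15$. If all faces of a $3$-connected plane graph have size at most $D$, then the graph can be cyclically colored with $D+2$ colors.
\end{theorem}

This establishes the new case $\Delta^\star=15$ of Conjecture~\ref{conj}, and it includes a computer-free proof of the main theorem of~\cite{DHHKN}. It also gives $17$ colors for $\Delta^\star\in\{13,14\}$, where we know of no earlier bound below $18$. The conjecture remains open for $5\le\Delta^\star\le14$.

The proof is by discharging. Section~\ref{sec-design} describes its ideas and their origin. Section~\ref{sec-redu} restricts the structure of a minimal counterexample, Section~\ref{sec-rules} lists the discharging rules, and Section~\ref{sec-final} shows that all final charges are non-negative although their sum is negative.

\section{Notation}

We fix $D\ge15$ and put $k=D+2\ge 17$. Throughout, $G$ is a counterexample to Theorem~\ref{main} with the fewest vertices and, subject to that, the fewest edges. We use the following standard properties of $3$-connected plane graphs: faces are bounded by induced cycles, two faces meet in at most one vertex or in one edge, and any two vertices of a $3$-cut lie on a common face.

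A \emph{$d$-vertex} has degree $d$, and an \emph{$\ell$-face} $F$ has size $|F|=\ell$. A \emph{triangle} is a $3$-face. A face is \emph{long} if its size is at least $5$. A long face is \emph{minor} if its size is at most $11$, and \emph{major} otherwise. Faces are \emph{adjacent} if they share an edge, and an edge is \emph{plain} if both of its faces are long. A vertex $v$ \emph{sees} the other vertices of the faces containing it. Their number is the \emph{cyclic degree}
\[\cd(v)=\sum_{F\ni v}(|F|-2).\]

We name vertices according to the cyclic sequence of faces around them.
\begin{center}
\begin{tabular}{|l|l|}
\hline
T-vertex & triangle, long, long\\
Q-vertex & $4$-face, long, long\\
L-vertex & $4$-face, $4$-face, long\\
X-vertex & triangle, long, triangle, long\\
Y-vertex & triangle, long, $4$-face, long\\
tight & exactly three long faces, no $4$-face, any number of triangles\\
loose & at least four faces that are not triangles\\
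\hline
\end{tabular}
\end{center}
The two long faces at a T-, Q-, X- or Y-vertex are its \emph{flanks}.

T-vertices and X-vertices are \emph{thin}; a thin vertex sees only vertices of its flanks. A Q-vertex sees exactly one vertex outside its flanks, called its \emph{diagonal}. A vertex of degree at least $4$ that is not an X-vertex is \emph{heavy}.

T-vertices and Q-vertices are \emph{light}. A light vertex is incident with exactly one plain edge, whose other end is its \emph{twin}. Its remaining neighbor on a flank $F$ is its \emph{partner} on $F$.

A triangle is \emph{good} if all its vertices are thin, and a T-vertex of a good triangle is \emph{poor}. If a triangle is adjacent to a face $F$, then its vertex $y$ outside $F$ is its \emph{apex}, and $F$ is \emph{opposite} to $y$. With respect to $F$, a good triangle is \emph{double} if its apex is a T-vertex whose twin is also a T-vertex, and it is \emph{single} otherwise.

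The \emph{mate} of an L-vertex is the other end of the edge between its two $4$-faces. If the mate is also an L-vertex, then this edge is a \emph{rung}. In each $4$-face containing a rung, the other two vertices form a pair of \emph{corners}.

\section{Design of the proof}\label{sec-design}

The framework is that of~\cite{DHHKN}. Up to scaling, we use the same initial charges. As in that paper, large faces spread their charge evenly over their boundary, and some charge travels along edges between two large faces towards triangles. Several reducible configurations are also known, and we indicate this where they occur. All of them are proved here, since we need them with $17$ colors.

Two features make the case $D=15$ accessible. First, after two initial lemmas we never modify the graph. We color all vertices but one and then recolor, which lets us handle configurations consisting of a whole face and the triangles around it. The main instance is Lemma~\ref{wheel}, where thin vertices behave like edges of a multigraph whose vertices are faces. Its proof combines exchanges in the spirit of Vizing's fans~\cite{V} with Hall's theorem, which was applied to facial colorings in~\cite{HKSS}. Second, a heavy vertex pays the entire deficit of each triangle containing it. The T-vertices of such a triangle can then be treated like Q-vertices, and all tight vertices like $3$-vertices, so few rules are needed.

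\section{Reducible configurations}\label{sec-redu}

\subsection{Configurations DEG and TFEDGE}

A \emph{$v$-coloring} assigns one of $k$ colors to each vertex other than $v$ so that vertices seeing each other in $G$ get different colors. The cyclic degree bound in Lemma~\ref{deg} goes back to~\cite{HJ}, and Lemma~\ref{tfedge} to~\cite{HZ}.

\begin{lemma}\label{deg}
For every vertex $v$ there is a $v$-coloring. In particular, $\cd(v)\ge k$.
\end{lemma}

\begin{proof}
Inside every face at $v$ that is not a triangle, join the two neighbors of $v$. In the resulting $3$-connected graph $G^+$, the neighbors of $v$ form a cycle $Z$. If some edge at $v$ can be contracted without destroying $3$-connectivity, then a cyclic coloring of the contracted graph, which exists by minimality, gives a $v$-coloring.

Otherwise each $u\in Z$ lies in a $3$-cut $\{v,u,w\}$. As $v$ has a neighbor in every component left by the cut, $w$ is a vertex of $Z$ not consecutive with $u$, and $u$ and $w$ share a face. This cannot happen if $v$ is a $3$-vertex, so the lemma holds for $3$-vertices. In particular, no $3$-vertex of $G$ lies on two triangles.

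In general, take a shortest arc of $Z$ whose ends $u,w$ are non-consecutive and share a face $F$. Let $u'$ follow $u$ on the arc. Then $u'$ shares a face with a non-consecutive vertex of $Z$, which lies outside the arc. By planarity this face is $F$, so $u'$ and $w$ are consecutive. Since $F$ is bounded by an induced cycle, $u'$ is a $3$-vertex on two triangles in $G^+$, and hence in $G$. This is a contradiction.
\end{proof}

\begin{lemma}\label{tfedge}
Every face adjacent to a triangle is long.
\end{lemma}

\begin{proof}
Suppose that a triangle $uvx$ shares $uv$ with a face $Q$ of size at most $4$. By minimality, $G-uv$ is not $3$-connected. A $2$-cut of $G-uv$ leaves exactly two components $U\ni u$ and $W\ni v$, so it consists of $x$ and a vertex $y$ of $Q$. By symmetry, $Q\cap U=\{u\}$. By planarity, $x$ and $y$ lie on a common face $C$ of $G$, and no face other than $C$, $Q$ and $uvx$ meets both $U$ and $W$.

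By Lemma~\ref{deg}, we can color $U\cup\{x,y\}$ and $W\cup\{x,y\}$ separately so that the colorings agree on $x$ and $y$. We now permute the other colors on $U$. If $C\cap U\neq\emptyset$, then at least $|C\cap U|+2\ge3$ colors do not appear on $C\setminus U$. Map the color of $u$ to one of them that avoids the at most two colors of $Q\cap W$, and map the remaining colors of $C\cap U$ to others of them. If $C\cap U=\emptyset$, we only need $u$ to avoid the colors of $Q\cap W$. In both cases we obtain a cyclic coloring of $G$.
\end{proof}

By these lemmas, every vertex is of exactly one of the seven types in the table, and the long face at an L-vertex has size $D$. A twin that is not light is tight or loose, and a mate is an L-vertex or loose.

Given a $v$-coloring $\f$, let $M(F)$ be the set of colors missing on a face $F$; thus $|M(F)|\ge2$. The vertex $v$ sees all $k$ colors. A color is \emph{repeated} if $v$ sees it more than once. A vertex seen by $v$ is \emph{unique} if its color is not repeated. A unique vertex is \emph{frozen}, that is, it sees all the other $k-1$ colors: otherwise we could recolor it and give its old color to $v$.

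\subsection{Configurations TRIANGLE}

For $3$-vertices, part (a) of the next lemma corresponds to the configurations TRIANGLE$_0$ of~\cite{DHHKN}.

\begin{lemma}\label{tri}
\begin{enumerate}
\item[(a)] If $v$ lies on a triangle whose other two vertices are thin, then $\cd(v)\ge k+1$.
\item[(b)] If $v$ lies on two such triangles, then $\cd(v)\ge k+2$.
\item[(c)] If $v$ and its twin are both poor, then $\cd(v)\ge k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $vxy$ be a triangle with $x$ and $y$ thin. Let $A$, $B$ and $C$ be the long faces containing $vx$, $vy$ and $xy$, and let $\f$ be a $v$-coloring. If $x$ is frozen, then all colors of $M(C)$ appear on $A$. If $y$ is frozen, then they all appear on $B$. Since $A$ and $B$ share at most one colored vertex, some color is repeated. This proves (a). For (b) and (c), suppose that $\cd(v)=k+1$. Then exactly one color $\rho$ is repeated, and $v$ sees it twice.

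(b) Here $A\cap B=\{v\}$, so $x$ and $y$ are not both frozen. Thus each of the two triangles has a vertex colored $\rho$; say $\f(x)=\rho$. The colors of $M(C)$ appear on $B$ and differ from $\rho$, so they are missing on $A$. Recolor $x$ with one of them that is not used on the second triangle. Both colored vertices of that triangle become unique, which we have just seen to be impossible.

(c) For the moment, assume only that $v$ is poor and $\cd(v)=k+1$. Let $v'$ be its twin and $\pi=\f(v')$. By the first paragraph, one of the following holds.
\begin{enumerate}
\item[($\alpha$)] Both $x$ and $y$ are unique, and $M(C)=\{\pi,\rho\}$.
\item[($\beta$)] One of $x$ and $y$ has color $\rho$, and it can be recolored with any color of $M(C)\setminus\{\pi\}$, which then becomes the repeated color.
\end{enumerate}
Now let $v'x'y'$ be a good triangle with $x'\in A$ and $y'\in B$, and let $C'$ be opposite to $v'$. Then $C'\ne C$ as $A$ is long, and the same dichotomy holds for $x'$, $y'$ and $C'$.

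If both triangles satisfy ($\beta$), then recoloring in one of them makes the other satisfy ($\alpha$). As $v$ and $v'$ are interchangeable, we may assume that $v'x'y'$ satisfies ($\alpha$), and by symmetry that $y$ is unique. We claim that $\pi\in M(C)$. This is clear under ($\alpha$). Under ($\beta$), recolor $x$ with any $\gamma\in M(C)\setminus\{\pi\}$. As $M(C')\ne\{\pi,\gamma\}$, the second triangle now satisfies ($\beta$), so $\gamma=\f(y')$. Hence $M(C)=\{\pi,\f(y')\}$ in the original coloring, and the claim follows. Finally, starting from $\f$, give $\pi$ to $y$ and $x'$, and give their old colors to $v$ and $v'$. This colors $G$.
\end{proof}

We record the resulting lower bounds on the sum of the sizes of the two flanks of a vertex. They are used below without further reference.
\begin{center}
\begin{tabular}{|l|l|}
\hline
T-vertex & $k+3\ge20$\\
poor vertex & $k+4\ge21$\\
poor vertex with a poor twin & $k+5\ge22$\\
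Q-vertex & $19$\\
X-vertex on $j$ good triangles & $19+j$\\
Y-vertex & $18$\\
Y-vertex that is the only heavy vertex of its triangle & $19$\\
\hline
\end{tabular}
\end{center}
The next lemma concerns equality in the second row. Equality holds in particular when the sum is $21$.

\begin{lemma}\label{double}
Let $vxy$ be a double triangle with respect to $F$, where $v,x\in F$ are T-vertices. Let $B$ and $C$ be the other flanks of $v$ and $x$, and let $v'$ and $q$ be their twins. Suppose that $|F|+|B|=k+4$.
\begin{enumerate}
\item[(a)] If $q$ is light, then $|C|=D$.
\item[(b)] If $q$ and its partner on $F$ are poor, then $|F|\ne7$.
\item[(c)] Suppose that $F=vxqpzv'$ is a $6$-face and that $v'$ and $z$ are light. Then $q$ is not light, and if $p$ is a T-vertex, then the other flank $E$ of $z$ has size $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cd(v)=k+1$, so we can use $\pi$, $\rho$, ($\alpha$) and ($\beta$) from the previous proof. Call the configuration \emph{rigid} if every $v$-coloring satisfies ($\alpha$). The apex $y$ never has color $\rho$: exchanging its color with that of its twin would give a coloring satisfying ($\alpha$) in which $\rho$ appears on $C$. So rigidity can fail only through a coloring with $\f(x)=\rho$. We exclude such a coloring in two situations.

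First, let $q$ be light. Take $\gamma\in M(C)\setminus\{\pi\}\subseteq M(F)$. Since $q$ is frozen, it is a Q-vertex whose diagonal has color $\gamma$. Give $\gamma$ to $x$, $\rho$ to $q$ and $\f(q)$ to $v$; this colors $G$. Thus the configuration is rigid, and (a) follows from $|M(C)|=2$.

Second, in the setting of (c), let $p$ be a T-vertex and $|E|<D$. Since $p$ is frozen and $|M(E)|\ge3$, the set $M(E)$ consists of the colors of $v'$, $x$ and $q$. Recolor $x$ as in ($\beta$), and give $\rho$ to $p$ and $\f(p)$ to $v$; this colors $G$. So the configuration is again rigid.

Assume now that it is rigid. Let $W$ consist of $x$ and of those of $v'$ and $q$ that are light. We claim the following for every light vertex $z\in F\setminus\{v',v,x,q\}$ with other flank $E$.
\begin{quote}
($\dagger$) Every $\theta\in M(E)$ is the color of a vertex of $F\setminus W$ or of the diagonal of $z$.
\end{quote}
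Suppose not. If $\theta\in M(F)$, recolor $z$ with $\theta$. Its old color was $\rho$, as $z$ was not frozen. Now $\rho$ is still missing on $C$ but is no longer repeated, contrary to rigidity. So $\theta$ appears on $W$. Uncolor $W\cup\{y\}$. The $|W|+1$ released colors are missing on each of $F$, $B$ and $C$. Give $\theta$ to both $y$ and $z$. Give the old color of $z$ to $x$ if it is $\rho$, and to $v$ otherwise. Color the remaining $|W|$ vertices greedily with the remaining $|W|$ released colors, leaving $v$ or $x$ to the end. This is possible, since each earlier vertex has at least two candidates and its diagonal excludes at most one. This proves ($\dagger$).

If (b) fails, write $F=v'vxqzz'w$, and let $E$ be the other flank of $z$. As $z,z'\in E$, claim ($\dagger$) gives $M(E)=\{\pi,\f(w)\}$. The apex of the triangle containing $qz$ is thin with flanks $C$ and $E$, so it can be recolored with $\pi$. This contradicts rigidity.

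If (c) fails, then the configuration is rigid. By ($\dagger$), $|M(E)|\le1$ when $q$ is light, and $|M(E)|\le2$ in any case. Either way we have a contradiction.
\end{proof}

\subsection{Configurations FOUR and FIVE}

Configurations related to the next two lemmas appear in~\cite{HJ} and, under the names FOUR and TRIANGLE$_1$, in~\cite{DHHKN}.

\begin{lemma}\label{rung}
Let $ab$ be a rung in a $4$-face $abb_1a_1$, and let $F$ be the other face containing $a_1b_1$. Suppose that $a_1$ is a $3$-vertex, and let $a_0$ be its third neighbor.
\begin{enumerate}
\item[(a)] The vertex $a_0$ is not a T-vertex.
\item[(b)] If $b_1$ is a $3$-vertex, then $|F|\ge6$.
\item[(c)] If $b_1$ is a $3$-vertex and $|F|=6$, or a Y-vertex and $|F|=5$, then $a_0$ is not light.
\item[(d)] If $b_1$ is a $4$-vertex on three $4$-faces, then it is not the mate of two L-vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
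Let $A\ni a$ and $B\ni b$ be the $D$-faces at the rung, and let $abb_2a_2$ be its other $4$-face. Take an $a$-coloring $\f$. Since $\cd(a)=k$, all vertices seen by $a$ are unique, and so $M(A)=\{\f(b),\f(b_1),\f(b_2)\}$. As $b$ is frozen, $M(B)=\{\f(a_1),\f(a_2)\}$. As $a_1$ is frozen, $\f(b_2)$ appears on $F$.

If $a_0$ is light, then the colors of $a_0$ and $a_1$ cannot be exchanged, because the exchange would violate the description of $M(B)$. So $a_0$ is then a Q-vertex whose diagonal has color $\f(a_1)$. This proves (a).

If $b_1$ is a $3$-vertex or a Y-vertex, then $\f(a_2)$ appears on $F$, as $b_1$ is frozen. The vertices of $F$ colored $\f(a_2)$ and $\f(b_2)$ lie outside $A\cup B$, which gives (b). In (c) they are the only vertices of $F$ outside $A\cup B$, so $\f(b)\in M(F)$. If $a_0$ were light, then its diagonal would have color $\f(b)\neq\f(a_1)$, since $a_0$ is frozen. This proves (c).

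If (d) fails, then $F=a_1b_1b_0a_0$, where $b_0$ is an L-vertex of color $\f(b_2)$. Uncolor $a_1$, $b_1$ and $b$; their three colors are then missing on both $A$ and $B$. Now $b_0$ sees at most $k-2$ colored vertices, so we can change its color and give $\f(b_2)$ to $a_1$. As $b_1$ sees only two vertices outside $A\cup B$, it can take one of the three released colors. The vertices $a$ and $b$ take the other two.
\end{proof}

\begin{lemma}\label{five}
Let $F=vxzpq$ be a $5$-face, where $v$ is a T-vertex on a triangle $vxy$ with thin apex $y$. Put $j=3$ if $p$ and $q$ are both light, and $j=2$ otherwise.
\begin{enumerate}
\item[(a)] We have $\cd(x)\ge k+j$.
\item[(b)] Suppose also that $z$ is a T-vertex, that $xz$ lies on a triangle with thin apex, and that $x$ is tight with long faces $F$, $C$ and $C'$. Then $|C|+|C'|\ge k+2j-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cd(v)=k$, so $x$ is heavy by Lemma~\ref{tri}. Let $C$ be the long face containing $xy$; then $C\cap F=\{x\}$. In every $v$-coloring $\f$, all vertices seen by $v$ are unique. As $y$ is frozen, $\f(z)$ and $\f(p)$ appear on $C$. So the frozen vertex $x$ sees $k-1$ colors, two of them twice, and it also sees $v$. This proves (a) for $j=2$.

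Let $j=3$, and let $E$ be the other flank of $p$. If $\f(q)\in M(E)$, then the colors of $p$ and $q$ can be exchanged, and it follows that $\f(q)$ appears on $C$ as well. Otherwise $\f(x)\in M(E)$, since $p$ is frozen. If $x$ saw $\f(q)$ only once, we could exchange the colors of $x$ and $q$, because the diagonal of $q$, if any, lies on $E$. The previous case would then force the old color of $x$ to appear on $C-x$, which is impossible. Hence $x$ sees three colors twice, and (a) follows.

For (b), moving the color of $z$ to $v$ gives a $z$-coloring, so the situation is symmetric in $C$ and $C'$. Since $z$ is frozen in $\f$, the colors missing on its other flank are $\f(x)$ and $\f(q)$. By the arguments above, each of $C$ and $C'$ contains at least $j$ of the colors $\f(z),\f(p),\f(q)$. As $x$ is frozen, $k-1\le3+(|C|-1-j)+(|C'|-1-j)$.
\end{proof}

\subsection{Configurations WHEEL}

\begin{lemma}\label{wheel}
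Let $F$ be a long face such that all its vertices are thin and all triangles adjacent to it are good. Let $B_1,\dots,B_m$ be the other flanks of its vertices, in cyclic order. None of the following occurs.
\begin{enumerate}
\item[(a)] $|F|=7$, exactly one vertex of $F$ is an X-vertex, and all four triangles are double.
\item[(b)] $|F|=8$, all vertices of $F$ are poor, and at most one triangle is single.
\item[(c)] $|F|=10$, all vertices of $F$ are poor, and with $n_i=\max\{4,19-|B_i|\}$, either no triangle is single and $\sum n_i\ge28$, or exactly one is single and $\sum n_i\ge31$.
\end{enumerate}
\end{lemma}

\begin{proof}
Indices are taken modulo $m$. The $s_i\in\{1,2\}$ vertices of $F\cap B_i$ are the \emph{spokes} of $B_i$. The \emph{$(i,i+1)$-rims} are the apex of the triangle between $B_i$ and $B_{i+1}$ and, if this triangle is double, the twin of the apex. All spokes and rims are thin.

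Take a $v$-coloring for a spoke $v$, and let $K$ be the set of the $|F|-1$ colors on $F$. Let $N_i$ be the set of colors that do not appear on $B_i\setminus F$, so $|N_i|\ge s_i+2$. The spokes cannot be given distinct colors from these lists. By Hall's theorem there is an inclusion-minimal set $S$ of indices such that $P=\bigcup_{i\in S}N_i$ has fewer than $\sum_{i\in S}s_i$ elements. Then $S$ contains the index of $v$, and $P$ is exactly the set of colors on the spokes with indices in $S$. The other spokes carry the colors of $K\setminus P$. A rim is \emph{free} if its color is not in $K$. We make three observations.

\begin{enumerate}
\item[(W1)] If $N_i\subseteq K$ and $B_i$ has more than $|K|-|N_i|$ rims, then one of them is free.
\item[(W2)] If an $(i,i+1)$-rim is free and $S$ meets $\{i,i+1\}$, then $N_i\cap N_{i+1}\cap N_j=\emptyset$ for all $j\in S\setminus\{i,i+1\}$.
\item[(W3)] Suppose that $S=\{1,\dots,m\}$, that an $(i,i+1)$-rim is free, and that $\{j,j+1\}$ is disjoint from $\{i,i+1\}$. If a $(j,j+1)$-rim has a color $\lambda\in N_i\cap N_{i+1}$, then no color of $N_j\cap N_{j+1}$ lies in a third list.
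\end{enumerate}
Observation (W1) holds since the rims of $B_i$ have distinct colors outside $N_i$. If (W2) fails, recolor the free rim with a color common to the three lists. No union of lists indexed by a subset of $S$ gets smaller, and the union over $S$ gains the old color $\mu$ of the rim. By the minimality of $S$, the spokes with indices in $S$ can now be colored from $P\cup\{\mu\}$, which colors $G$.

If (W3) fails for a color $\gamma$, recolor the $(j,j+1)$-rim with $\gamma$ and the free rim with $\lambda$. Then $N_j$ and $N_{j+1}$ trade $\gamma$ for $\lambda$, while $N_i$ and $N_{i+1}$ trade $\lambda$ for $\mu$. By (W2), $\lambda$ was only in $N_i$ and $N_{i+1}$. Hence no union of lists gets smaller, and the union of all of them grows. Again Hall's theorem colors $G$.

\emph{Cases (a) and (b).} Here $m=4$ and $|S|\ge3$. As $\sum_{i\in S}|N_i|>2|P|$, some color $\gamma$ lies in three lists with indices in $S$, say $N_1$, $N_2$ and $N_3$. By (W2), $B_2$ has no free rim. In case (a) this contradicts (W1).

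In case (b) it follows that $B_2$ has exactly three rims, and their colors form $K\setminus N_2$. By symmetry, the single triangle lies between $B_2$ and $B_3$. By (W1) applied to $B_1$, a $(4,1)$-rim is free. If $4\in S$, take $\lambda\in N_4\cap N_1$, which exists as $|K|=7$. By (W2), $\lambda\notin N_2$. So $\lambda$ is the color of the $(2,3)$-rim, contrary to (W3).

Thus $S=\{1,2,3\}$ and $|P|=5$, and the two colors of $K\setminus P$ appear on rims of $B_2$. We have $N_4\subseteq K$, since otherwise recoloring a spoke of $B_4$ would make one of these rims free. So $N_4$ contains $K\setminus P$ and two colors $a,b\in P$, and we may assume $a\in N_1$. By (W2), $N_2=N_3=P\setminus\{a\}$. Then $N_3\cup N_4=K$, so the $(3,4)$-rims are free. As $b\in N_2\cap N_3\cap N_4$, this contradicts (W2).

\emph{Case (c).} Here $m=5$, $|K|=9$, $|N_i|\ge n_i$ and $n_i\le7$. We choose $v$ on a face $B_i$ with $n_i\ge6$, so $|S|\ge4$. We first show that, after relabeling, $\{1,2,3,4\}\subseteq S$, all lists are subsets of $K$, and $B_2$ and $B_3$ have no free rim.

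If $|S|=5$, then some color $\gamma$ lies in four lists, say $N_1,\dots,N_4$, and (W2) applies. Suppose that $S=\{1,2,3,4\}$, so $|P|=7$. Then $n_1+\dots+n_4$ is at least $21$, and at least $24$ if there is a single triangle. If an $(i,i+1)$-rim with $1\le i\le3$ were free, then $I=N_i\cap N_{i+1}$ would be non-empty, and (W2) would give $n_1+\dots+n_4\le(7+|I|)+2(7-|I|)\le20$. So $B_2$ and $B_3$ have no free rim. For one of these two faces, the list size plus the number of rims is at least $8$, so one of its rims has a color of $K\setminus P$. As before, this forces $N_5\subseteq K$.

By (W1), $n_2+n_3\le10$ if no triangle is single, and $n_2+n_3\le12$ otherwise. So $n_4+n_5+n_1$ is at least $18$, and at least $19$ if there is a single triangle. By (W1), one of $B_4,B_5,B_1$ has a free rim, and by symmetry it is a $(5,1)$-rim. Let $I=N_5\cap N_1$. By (W2), $N_4\subseteq P\setminus I$, so
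\[18\le |N_5|+|N_1|+|N_4|\le(9+|I|)+(|P|-|I|)\le18 .\]
Hence $|S|=5$ and $N_4=K\setminus I$. A $(3,4)$-rim is not free, so its color lies in $I$. Since $\gamma\in N_2\cap N_3\cap N_4$, this contradicts (W3).
\end{proof}

\section{Discharging rules}\label{sec-rules}

A vertex $v$ starts with charge $6(\deg(v)-4)$ and a face $F$ with $6(|F|-4)$. By Euler's formula, these charges sum to $-48$. For a long face $F$, define $\eps(F)$ as follows.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$|F|$ & $\le12$ & $13$ & $14$ & $\ge15$\\
\hline
$\eps(F)$ & $0$ & $2/13$ & $2/7$ & $2/5$\\
\hline
\end{tabular}
\end{center}

\subsection{Basic rules}

\begin{enumerate}
\item[(R1)] Each long face $F$ sends $4+\eps(F)$ to each of its vertices.
\item[(R2)] A good triangle receives $2$ from each of its vertices. Any other triangle receives $6$ from each of its heavy vertices and $2$ from each of its X-vertices. It keeps $6$ and divides the rest equally among the adjacent minor faces, if there are any.
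\end{enumerate}

\subsection{Rules for vertices with two flanks}

Let $v$ be a T-, Q-, X- or Y-vertex. Put $\sigma=0$ if $v$ is poor, $\sigma=2$ if $v$ is an X-vertex, and $\sigma=1$ otherwise. The \emph{share} of a flank $B$ at $v$ is $\sigma+\eps(B)$. After (R1) and (R2), the charge of $v$ is the sum of the two shares.

\begin{enumerate}
\item[(R3)] The share of a minor flank is sent to that flank. The share of a major flank is sent to the other flank if the latter has size at most $10$. If the latter has size at least $11$ and $v$ is thin, the share is divided equally among the faces opposite to $v$ (one for each triangle at $v$).
\item[(R4)] Let $y$ be a poor vertex with both flanks of size at least $11$, and suppose that its twin is not a T-vertex. For each major flank $B$ of $y$, the twin sends $1-\eps(B)/2$ to the face opposite to $y$.
\end{enumerate}

\subsection{Rules for tight and loose vertices}

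\begin{enumerate}
\item[(R5)] A tight vertex $v$ sends $2$ to each incident minor face $F$. If $|F|\le10$, this is raised to $3+\eps(B)/2$ when $v$ lies on exactly one major face $B$, and to $4+\frac32(\eps(B)+\eps(B'))$ when $v$ lies on two major faces $B,B'$. In addition, for each face at $v$ of size between $8$ and $11$ and each face at $v$ of size $5$ or $6$, an amount of $4/5$ is redirected from the former to the latter.
\item[(R6)] A loose vertex $v$ sends $4$ to each incident $5$-face, $14/5$ to each incident $6$-face, and $2$ to every other incident minor face. For each edge at $v$ between a major face $B$ and a face $F$ with $6\le|F|\le10$, it sends a further $1+\frac32\eps(B)$ to $F$.
\end{enumerate}

\subsection{Additional special rules}

\begin{enumerate}
\item[(R7)] An L-vertex with a loose mate receives $8/5$ from the mate. Each pair of corners sends $4/5$ to each end of its rung. If exactly one corner of the pair is loose, it supplies the whole $8/5$. Otherwise each corner supplies $4/5$.
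\end{enumerate}
If neither corner of a pair is loose, we call them \emph{paying corners}. By Lemma~\ref{rung}(b), a paying corner is a Q- or Y-vertex, and it serves only one rung. Before (R3) is applied, it deducts its $4/5$ from the share of the $D$-face that contains the adjacent end of the rung. By Lemma~\ref{rung}(a), the twin of a T-vertex is never a paying corner.

\begin{enumerate}
\item[(R8)] If a $5$-face with four light vertices and one loose vertex has negative charge after (R1)--(R7), then the loose vertex sends it the missing amount.
\end{enumerate}

\section{Analysis of final charges}\label{sec-final}

We show that every vertex and every face ends with non-negative charge. As the total charge is $-48$, this proves Theorem~\ref{main}.

\subsection{Final charge of vertices}

An L-vertex ends with $-6+22/5+8/5=0$. A vertex with two flanks spends only its shares. Indeed, if it pays in (R4), then it is a Q-vertex that has kept the share $1+\eps(B)$ of each major flank $B$.

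After (R1) and (R2), a tight vertex has $2+\eps(B)$ for each incident long face $B$. The amount of a minor face covers the basic payment of $2$ to that face. Split the amount of a major face $B$ into two halves, one for each of the other long faces $F$. If $|F|\le10$, the half goes to $F$. Otherwise it covers a possible payment $1-\eps(B)/2$ in (R4) along the edge between $B$ and $F$, and it leaves $\eps(B)$ for the third face. This accounts for all payments.

Let $v$ be loose. We first bound its payment to a $5$-face $F$ in (R8). The four light vertices are not paying corners by Lemma~\ref{rung}(b), and their other flanks have size at least $14$. So each sends at least $16/7$ to $F$, and the payment is at most $6/7$. By parity, either both edges of $F$ at $v$ are shared with major faces, or neither is plain. If both lie on triangles, then the four flanks have size $D$, and the payment is at most $2/5$. If one lies on a triangle with a heavy apex, then $F$ receives at least $2$ in (R2), and there is no payment.

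Suppose that $v$ lies on $a$ long faces and $b$ faces of size $4$. After (R1) and (R2), it has $6(a+b-4)$, plus $4+\eps(B)$ for each incident long face $B$. We charge the basic payments in (R6) to the receiving faces. Each further payment in (R6), each payment in (R4), and each payment as a corner belongs to an edge at $v$ of a major face, and we charge it to that face. This costs at most $8/5$ per edge. What is left for a face, its \emph{reserve}, is $0$ for a $5$-face, $6/5$ for a $6$-face, $2$ for any other minor face, and at least $6/5$ for a major face. For a major face that shares an edge at $v$ with a triangle or a $5$-face, it is at least $14/5$.

It remains to pay $8/5$ to each L-vertex whose mate is $v$, and at most $6/7$ to each $5$-face. If $a+b\ge6$, this is at most $\frac85(a+b)\le6(a+b-4)$. If $a+b=5$, then $a\ge1$ by Lemma~\ref{deg}, and the total is at most $3\cdot\frac85+\frac67<6$. Let $a+b=4$. By Lemma~\ref{deg}, some face at $v$ has size at least $6$.

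\begin{itemize}
\item $a=1$. The long face is major, and $v$ pays only in (R7). If $v$ is the mate of two L-vertices, then it is not a corner by Lemma~\ref{rung}(d), and it pays $16/5$. Otherwise it pays at most $8/5$ as a mate and at most $8/5+4/5$ as a corner, so at most $4$ in total.
\item $a=2$. Now $v$ is the mate of at most one L-vertex. The reserves suffice unless $v$ is a mate and also lies on a $5$-face. In that case the other long face has size at least $11$. If it is major, its reserve is at least $14/5>8/5+6/7$. If its size is $11$, then $v$ lies on a triangle and $\cd(v)=17$. By Lemma~\ref{tri}(a) the triangle has another heavy vertex, so $v$ pays nothing in (R8), and the reserve $2$ suffices.
\item $a\ge3$. Now $v$ is not a mate. If at least two of the long faces are not $5$-faces, their reserves sum to at least $12/5>2\cdot\frac67$. Suppose that there is just one such face. If $a=3$, its size is at least $9$ by Lemma~\ref{deg}, and its reserve is at least $2>2\cdot\frac67$. If $a=4$, each of the three $5$-faces needs at most $2/5$.
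\end{itemize}

\subsection{Final charge of faces}

Triangles and $4$-faces end with non-negative charge. So does a major $\ell$-face $F$, since $\ell\,\eps(F)\le2\ell-24$. From now on, $F$ is a minor $\ell$-face. We must show that it receives at least $24-2\ell$.

For $v\in F$, let the \emph{value} $\val(v)$ be the charge that $v$ sends to $F$ in (R3), (R5) and (R6), plus the following \emph{credits}. They account for charge that reaches $F$ through an adjacent triangle in (R2)--(R4).
\begin{itemize}
\item For a good triangle, the amount associated with a major flank $B$ of the apex is credited to the vertex of the triangle in $F\cap B$. If both flanks of the apex have size at least $11$, this amount is $\eps(B)$ for a double triangle and $1+\eps(B)/2$ for a single one.
\item For any other triangle, the amount is credited equally to its heavy vertices on $F$, if any. However, if $\ell\le6$ and exactly one of these is a Y-vertex, it gets the whole amount.
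\end{itemize}
The face $F$ receives at least the sum of the values. The following bounds for $\ell\le10$ are read off from the rules. In them, $B$ denotes the flank of $v$ other than $F$.

\begin{enumerate}
\item[(V1)] A poor vertex $v$ has value at least $\eps(B)$. If $\ell\le9$ or its partner is poor, its value is at least $2\eps(B)$, and at least $1+\frac32\eps(B)$ if moreover its triangle is single and $B$ is major.
\item[(V2)] Let $v$ be a Y-vertex or a light vertex that is not poor. Then $\val(v)\ge1$. If $B$ is major, then $\val(v)\ge2+\eps(B)$, except that for a paying corner we only have $\val(v)\ge8/5$.
\item[(V3)] An X-vertex $v$ has value at least $2$, and at least $4$ if $B$ is major.
\item[(V4)] Let $v$ be light with $B$ major, and let $w$ be its twin. If $v$ is a T-vertex and $w$ is not poor, then $\val(w)\ge2+\eps(B)$. If $\ell\le7$ and $w$ is not light, then $\val(w)\ge3+\eps(B)/2$.
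\item[(V5)] If the two edges of $F$ at $w$ are shared with major faces $B'$ and $B''$, then $\val(w)\ge4$. Unless $w$ is loose and $\ell=5$, we even have $\val(w)\ge4+\frac32(\eps(B')+\eps(B''))$.
\end{enumerate}

If not all vertices of $F$ are poor, a \emph{run} is a maximal path of poor vertices on $F$, and its \emph{length} is its number of vertices. Along a run, plain edges alternate with edges of good triangles. Each of the two ends of a run is either an \emph{X-end}, where the next vertex of $F$ is an X-vertex on the same triangle, or a \emph{plain end}, where the next vertex is a twin that is not poor. A poor vertex is \emph{inner} if its twin is poor. By the alternation, $\ell$ is even if all vertices of $F$ are poor, and odd if exactly one is not.

\subsubsection*{Faces of size 5}

We need $14$. No vertex of $F$ is poor. A light vertex that is not a paying corner has value at least $16/7$, and T-vertices and their twins have value at least $12/5$. A twin that is not light has value at least $22/7$, and at least $16/5$ if it is the twin of a T-vertex. At a tight vertex, the sizes of the other two long faces sum to at least $15$, so one of them is at least $8$ and the value is at least $14/5$. X-vertices and loose vertices have value at least $4$.

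A Y-vertex has a major flank. It is credited at least $3$ if its triangle has another heavy vertex. Otherwise the flanks $B,C$ of the apex have size at least $14$, and the credit is at least $2+\eps(B)+\eps(C)$. So a Y-vertex has value at least $34/7$, or at least $30/7$ if it is a paying corner.

Suppose that a Q-vertex $a_1$ of $F=a_0a_1b_1zz'$ is a paying corner, paired with $b_1$. By Lemma~\ref{rung}, $b_1$ is a Y-vertex and $a_0$ is not light, so $\val(a_0)+\val(a_1)\ge24/5$. If $z$ is a T-vertex, then $\val(b_1)\ge22/5$ and $\val(z)+\val(z')\ge24/5$, which suffices. Otherwise $z$ is not light, and $\val(z)+\val(z')\ge14/5+16/7$; note that if $z'$ is a paying corner, then $z$ is a Y-vertex. With $\val(b_1)\ge30/7$, the total exceeds $14$. So we may assume that all light vertices have value at least $16/7$.

Let a tight vertex $x$ be the partner of a T-vertex, and let $C\ne F$ be the long face at $x$ adjacent to their triangle. Then $x$ is credited at least $2$ if the apex is heavy or $C$ is major, and at least $6/5$ if $|C|=11$. In particular:
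\begin{quote}
($*$) If $\val(x)<4$, then the apex is thin and $|C|\le10$.
\end{quote}
By parity, $F$ has at most four light vertices. We write $F=vxzpq$, and if $x$ is tight, we denote its long faces by $F$, $C$ and $C'$. If moreover $xz$ is plain, then $\cd(x)\le|C|+|C'|+1$.

\emph{Four light vertices.} They give at least $64/7$; let $x$ be the fifth vertex. If $x$ is loose, (R8) applies. If $x$ is a Y-vertex, or a tight twin of both its neighbors, then $\val(x)\ge34/7$. If $x$ is an X-vertex, then its triangles are not good, and $F$ receives at least $2$ more in (R2). Otherwise $x$ is the tight partner of two T-vertices, and the light vertices give $48/5$. We are done if $x$ is credited $2$. If it is not, then Lemma~\ref{five}(b) gives $|C|+|C'|\ge21$ with both sizes at most $11$, and $\val(x)\ge18/5+6/5$.

\emph{Three light vertices $v,p,q$.} By symmetry, $x$ is the partner of $v$ and $z$ is the twin of $p$. The vertices other than $x$ give at least $10$, so assume $\val(x)<4$. Then $x$ is tight, $v$ is a T-vertex, and the light vertices give more than $7$. We show that $\val(x)+\val(z)\ge7$. If $xz$ lies on a triangle, this follows from (R2). Otherwise $xz$ is shared with $C'$, and ($*$) and Lemma~\ref{five}(a) give $|C|\le10$ and $|C|+|C'|\ge19$. If $C'$ is major, then $\val(x)\ge3$ and $\val(z)\ge4$. If not, then both sizes lie between $8$ and $11$, so $\val(x)\ge18/5$ and $\val(z)\ge22/7+4/5$.

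\emph{Three light vertices $v,z,p$.} Let $x$ be the partner and $q$ the twin of $v$. If $z$ and $p$ are partners, the total is at least $48/7+22/7+4=14$ by (V4) and (V5). Otherwise $x$ is also the partner of $z$, and as before we may assume $\val(x)<4$. Then $v$ and $z$ are T-vertices. By ($*$) and Lemma~\ref{five}(b), $C$ and $C'$ have size $9$ or $10$. The total is at least $36/5+16/5+18/5=14$.

\emph{At most two light vertices.} The total is at least $32/7+42/5$. It exceeds $14$ if a vertex that is not light has value at least $4$, or if two consecutive tight vertices lie on a triangle. So assume that neither happens. Then every vertex is light or tight, and edges of $F$ between tight vertices are plain.

If no two light vertices are consecutive, then each is a T-vertex and their twins are distinct. A T-vertex and its twin give at least $28/5$, so the average value is at least $14/5$. If two light vertices are partners, consider the vertex of $F$ adjacent to neither. One of its edges on $F$ is shared with a face of size at least $8$, and the other end of that edge has value at least $22/7+4/5$. The total is at least $32/7+44/7+18/5>14$. Finally, let two light vertices $v$ and $q$ be twins. They are T-vertices with partners $x$ and $p$. By ($*$) and Lemma~\ref{five}(a), both $xz$ and $pz$ are shared with faces of size at least $8$. So $\val(z)\ge18/5$, and the total is at least $24/5+28/5+18/5=14$.

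\subsubsection*{Faces of size 6}

We need $12$. A poor vertex is not inner and its other flank has size $D$. So its value is at least $4/5$, and its twin has value at least $12/5$. As for $5$-faces, a Y-vertex is credited at least $2$, so its value is at least $18/5$. An X-vertex has value at least $4$. Hence every vertex has value at least $2$, except for poor vertices and paying Q-corners. Moreover:
\begin{quote}
($**$) If the partner $w$ of a light vertex is not light, then $\val(w)\ge14/5$.
\end{quote}
This needs an argument only when $w$ is tight. If the apex of the common triangle is heavy, then $w$ is credited at least $2$. Otherwise $\cd(w)\ge18$ by Lemma~\ref{tri}(a), so $w$ lies on a face of size at least $8$.

Suppose first that $F=vxqpzv'$, where $v$ and $x$ are poor vertices of a double triangle and $v'$ is light. The vertices $v'$, $v$ and $x$ give at least $4$, so we need $8$ from $q$, $p$ and $z$.
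\begin{itemize}
\item Let $q$ be light. By Lemma~\ref{double}(c) and symmetry, neither $z$ nor $p$ is light, and we get $12/5+2\cdot14/5=8$.
\item Let neither $q$ nor $z$ be light. Then $\val(q)+\val(z)\ge16/5+14/5=6$. If $\val(p)<2$, then $p$ is poor or a paying Q-corner, so its partner is not the tight or loose vertex $q$. Thus $q$ is its twin, and $\val(q)\ge23/5$ by (V5). We get at least $23/5+4/5+14/5>8$.
\item Let $z$ be light, with other flank $E$, and let $q$ not be light. Then $\val(q)\ge16/5$, and neither $z$ nor $p$ is poor or a paying corner. If $p$ is not light, then $\val(p)+\val(z)\ge5$. If $p$ is a Q-vertex, then $q$ is loose and $\val(q)\ge22/5$. If $p$ is a T-vertex, then $|E|=D$ by Lemma~\ref{double}(c), and $\val(p)+\val(z)\ge24/5$. Each of these suffices.
\end{itemize}

In the remaining case we move value along $F$ as follows.
\begin{itemize}
\item A tight or loose vertex gives $6/5$ to each light vertex whose twin it is and whose other flank has size $D$.
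\item A light twin of a poor vertex gives $2/5$ to that vertex.
\item An X-vertex gives $1$ to each poor neighbor.
\item A paying Y-corner gives $2/5$ to the other corner of its pair.
\end{itemize}
All donors keep at least $2$. Each paying Q-corner reaches $2$ by Lemma~\ref{rung}(c). A poor vertex whose twin is not light reaches $4/5+6/5$. A poor vertex with a light twin has an X-vertex as its partner or lies on a single triangle, and it reaches $4/5+2/5+1$ or $8/5+2/5$, respectively. So all six values are now at least $2$.

\subsubsection*{Faces of size 7}

We need $10$. A vertex that is not poor has value at least $8/5$, and at least $2$ unless it is a paying corner. Here we use that a Y-vertex with no major flank lies on a triangle with another heavy vertex, and so is credited at least $1$.

Let each vertex that is not poor divide its excess over $10/7$ equally among its poor neighbors on $F$. A poor vertex that is not inner has another flank of size at least $14$, and it reaches $10/7$ by (V1), (V4) and (V5). An inner vertex has value at least $4/5$, so a pair of inner twins lacks less than $9/7$. Each X-end brings at least $9/7$ to its run. Hence we are done unless some run has $j$ pairs of inner twins and $e<j$ X-ends. Its length is $2j+2-e\le6$, which leaves four cases.

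If $(j,e)=(2,1)$, then the X-vertex has only one poor neighbor and brings $18/7$, which suffices. In the other cases we sum the original values.

If $(j,e)=(3,2)$, then some triangle is single by Lemma~\ref{wheel}(a). This adds at least $4/5$ to each of two values, so the total is at least $6\cdot\frac45+4+\frac85>10$.

Let $e=0$. Consider an end vertex $u_1$ of the run, with partner $u_2$, twin $w$ and other flank $B$. If $|B|\ge15$, then $\val(u_1)+\val(u_2)\ge8/5$. If $|B|=14$, then the triangle is single by Lemma~\ref{double}(b), and this sum exceeds $3$. For $j=2$, (V5) gives a total of at least $24/5+26/5$ if $|B|\ge15$ at both ends, and at least $3+16/5+4$ otherwise. For $j=1$, we have $\val(w)+\val(u_1)+\val(u_2)\ge4$ at both ends. Both neighbors of the seventh vertex are twins of T-vertices and are not poor. So the seventh vertex is neither poor nor a paying corner, and its value is at least $2$.

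\subsubsection*{Faces of size between 8 and 11}

Let $w\in F$ be a vertex that is not poor. Then $\val(w)\ge2/5$, and $\val(w)\ge1$ unless $w$ is tight and both its other long faces have size at most $6$. For $\ell\le9$ we have $\val(w)\ge1$ even then. Indeed, if $w$ lies on $t\le 3$ triangles, then $\cd(w)\le15+t$. By Lemmas~\ref{deg} and~\ref{tri}, at least two of these triangles have another heavy vertex. One of them is adjacent to $F$ and gives $w$ a credit of at least $1$.

Next, $\val(w)$ is at least the number of poor neighbors of $w$ on $F$. This is because a light vertex or a Y-vertex has at most one such neighbor, while an edge joining a tight vertex to a poor one is shared with a face of size at least $10$. For $\ell\le9$, bounds (V3)--(V5) show that $\val(w)$ is at least twice this number.

\emph{Size $11$.} We need $2$. If there is a run, its two ends provide $2$. Otherwise no vertex is poor, and the total is at least $22/5$.

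\emph{Size $10$.} We need $4$. Suppose that all vertices are poor, and use the notation of Lemma~\ref{wheel}. All faces $B_i$ are major, and $\eps(B_i)\ge\frac2{15}(7-n_i)$. Two single triangles give at least $4$ by (V1). With exactly one, Lemma~\ref{wheel}(c) gives $\sum(7-n_i)\ge5$, and the total is at least $2+\frac72\sum\eps(B_i)>4$. With none, it gives $\sum(7-n_i)\ge8$, and the total is at least $4\sum\eps(B_i)>4$.

If not all vertices are poor, the bounds above suffice unless there is exactly one run and its length is between $4$ and $8$. At an end of this run, let $w,u_1,u_2,u_3$ be consecutive on $F$, with $w$ not poor and the others in the run. If $\val(w)<2$, then $wu_1$ is a plain edge shared with an $11$-face. By Lemma~\ref{double}(a), either the triangle containing $u_1u_2$ is single and $\val(u_2)\ge1$, or $u_2u_3$ lies on a $D$-face, so that $\val(u_2)\ge4/5$ and $\val(u_3)\ge2/5$. Hence we always have
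\[\val(w)+\val(u_2)\ge9/5\quad\text{and}\quad \val(w)+\val(u_2)+\val(u_3)\ge2 .\]
If the run has length $8$, we add the second inequality over both ends. Otherwise we add the first over both ends, and a third vertex that is not poor gives the remaining $2/5$.

\emph{Size $9$.} We need $6$. The bounds above suffice unless there is exactly one run and its length is $6$, $7$ or $8$. The vertices outside the run then give at least $5$, $4$ and $4$, respectively. So it is enough to show that the average value on the run is at least $4/13$. By (V1), a poor vertex has value at least $4/13$ unless it is at a plain end and its other flank is a $12$-face. In that case its partner has value at least $4/5>8/13$ by Lemma~\ref{double}(a).

\emph{Size $8$.} We need $8$. An inner vertex has value at least $4/7$, and at least $10/7$ if its triangle is single. If all vertices are poor, then at least two triangles are single by Lemma~\ref{wheel}(b), and the total is at least $4\cdot\frac47+4\cdot\frac{10}7=8$.

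Otherwise every run has length at most $6$. Let each vertex that is not poor divide its excess over $1$ equally among its poor neighbors on $F$. Split each run into two paths of at most three vertices, one at each end, so that the path at a plain end is non-empty. We show that each non-empty path now has average value at least $1$.

An X-end brings at least $3/2>3\cdot\frac37$. Consider a plain end, with end vertex $u_1$ and other flank $B$. By (V4) and (V5) it brings at least $1+\eps(B)$, so $u_1$ has excess at least $3\eps(B)$. This covers two inner vertices if $|B|\ge14$, and one if $|B|=13$. If $|B|=13$ and the path is $u_1u_2u_3$, then Lemma~\ref{double}(a) shows that $\val(u_2)\ge10/7$, or that $u_2$ and $u_3$ both have value at least $4/5$. In either case the excess $6/13$ of $u_1$ suffices.

Thus all final charges are non-negative, and the proof of Theorem~\ref{main} is complete.

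\end{document}
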